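\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\numberwithin{equation}{section}

\title{\boldmath Completing quantum phenomenological gravitational dynamics: General derivation, conservation law and action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A logarithmic term in horizon entropy has been argued to add a correction quadratic in the Ricci tensor to the traceless Einstein equations. These equations have lacked both a derivation valid in a general spacetime and an action. We provide both. First, we expand the entropy balance of a small light cone to fourth order in its size, discarding no Weyl or derivative term. The part that is insensitive to the local reference area is exactly the Ricci-squared equation, with a coefficient half as large as the one proposed originally. Second, we prove that the usual supplementary assumption of energy-momentum conservation overdetermines the system and removes essentially all scalar cosmological perturbations. Third, we give a diffeomorphism invariant action that yields the equations exactly, for arbitrary matter. Matter couples minimally to a second, non-propagating metric, in which it is conserved, and the cosmological constant is an integration constant. Within a natural class of algebraic couplings, only two are consistent, and the action covers both. For barotropic fluids with a sound speed between zero and one, the initial value problem is well posed at low density. For an inflaton we find the effective Lagrangian in closed form.
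\end{abstract}

\section{Introduction}

The low energy effects of quantum gravity are difficult to predict without choosing a microscopic theory. Thermodynamics of spacetime offers a way around this difficulty. An entropy balance on local causal horizons encodes the Einstein equations~\cite{Jac95,Jac15}, and many approaches agree that the first correction to horizon entropy is logarithmic in the area~\cite{Kaul,Sen,Solo}. Alonso-Serrano and Li\v{s}ka combined these facts and proposed the equations~\cite{AL}
\begin{equation}
\label{eom}
S_{\mu\nu}-Dl_P^2\Big(S_{\mu\lambda}S^{\lambda}{}_{\nu}-\frac14 S_{\lambda\rho}S^{\lambda\rho}g_{\mu\nu}\Big)=8\pi G\Big(T_{\mu\nu}-\frac14 T^\lambda{}_\lambda\, g_{\mu\nu}\Big),
\end{equation}
where $S_{\mu\nu}$ is the traceless Ricci tensor and $D$ is proportional to the coefficient of the logarithm. The equations have since been applied to homogeneous cosmology~\cite{ALV,dCG} and to the primordial spectra~\cite{dCGK}.

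Two problems have remained open. The first concerns the derivation. The argument of~\cite{AL} omits Weyl and derivative terms of the same order as the correction it keeps, and it passes from a scalar balance to a tensor equation by choosing among several possibilities. Later work treated the linearised regime~\cite{ALquad} and the vacuum~\cite{ALvac}, and left the general case for the future.

The second problem is the action, which~\cite{AL} singled out as the key to the questions of conservation and diffeomorphism invariance. The recent study~\cite{dCGK} still reports that no covariant action is known. It therefore imposes $\nabla_\mu T^{\mu\nu}=0$ by hand and fixes the normalisation of the spectra by a prescription.

In this paper we address both problems. We derive~\eqref{eom} in an arbitrary spacetime from one explicit equilibrium hypothesis (theorem~\ref{thm:der}). We show that $\nabla_\mu T^{\mu\nu}=0$ is not a viable way to close the equations (theorem~\ref{thm:nogo}). Our main result is an action that produces~\eqref{eom} without any expansion in $D$, together with an exact conservation law (theorem~\ref{thm:action}). The matter coupling in this action is forced, up to a discrete choice, within a class that we specify (theorem~\ref{thm:unique}).

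The mechanism of an auxiliary matter metric is not ours. It underlies Eddington-inspired Born--Infeld gravity~\cite{BF,DS}, generalised coupling theories~\cite{FC} and gravitational descriptions of $T\bar T$ flows~\cite{MNT}, and its general features were analysed in~\cite{PSV}. Actions built from the logarithm of a ratio of metrics appear, with another motivation, in~\cite{Bianconi}. The new point is that one specific potential reproduces the thermodynamic equations identically, and that consistency selects it.

Section~\ref{sec:review} recalls the modified entropy and sets up the notation. Section~\ref{sec:der} contains the thermodynamic derivation. Section~\ref{sec:action} treats conservation and the action. Section~\ref{sec:int} discusses the symmetries, the initial value problem and cosmology, and section~\ref{sec:disc} summarises the results and their limits.

We work in four dimensions with signature $(-,+,+,+)$ and set $c=\hbar=k_B=1$, so that $l_P^2=G$. We write $\kappa=8\pi G$ and $\epsilon=Dl_P^2$. Indices of tensors without a tilde are moved with $g_{\mu\nu}$.

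\section{Logarithmic entropy and the equations associated with it}
\label{sec:review}

To a spherical cut of a causal horizon with area $\mathcal A$ we assign the entropy
\begin{equation}
\label{entropy}
\mathcal S(\mathcal A)=\frac{\mathcal A}{4G}+\mathcal C\ln\frac{\mathcal A}{\mathcal A_0}.
\end{equation}
The number $\mathcal C$ depends on the microscopic theory and can have either sign. The reference area $\mathcal A_0$ is not universal. In entanglement calculations it is set by the ultraviolet cutoff~\cite{Solo}.

It is convenient to regard rank two tensors as matrices $X=(X^\mu{}_\nu)$ and to define
\begin{equation}
X^\circ=X-\tfrac14\tr X,\qquad \bar X=X-\tfrac12\tr X,
\end{equation}
where scalars stand for multiples of the identity. Trace reversal obeys $\bar{\bar X}=X$ and $\tr(\bar XY)=\tr(X\bar Y)$. We abbreviate $X_{vv}=X_{\mu\nu}v^\mu v^\nu$. Equation~\eqref{eom} then reads
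\begin{equation}
\label{F}
F(S)=\kappa T^\circ,\qquad F(S)\equiv S-\epsilon\,(S^2)^\circ .
\end{equation}
On traceless symmetric tensors $F$ has an analytic inverse near zero. We call the corresponding solution $S=\Sigma(T)$ the \emph{low curvature branch}. It is the branch that reduces to the traceless Einstein equations as $\epsilon\to0$. A matrix is called small if its components are small in some orthonormal frame.

\section{Modified equations of motion in a general spacetime}
\label{sec:der}

Our horizons are light cones, as in~\cite{ALvac}. Their advantage is that the area is a sum of independent contributions from the generators. This fixes the Lorentz transformation law of every term in its expansion, so the complicated terms never have to be computed.

\subsection{Cuts of local light cones}

Choose a point $P$ and a future unit timelike vector $n$ at $P$. Normalise the future null vectors by $k\cdot n=-1$, and let $\langle\cdot\rangle$ be the average over the resulting unit sphere of directions. At affine parameter $\lambda$, the area element of any cut of the light cone is $\lambda^2J(\lambda k)\,\dd\Omega$. Here
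\begin{equation}
J(v)=1-\tfrac16R_{vv}+O(v^3)
\end{equation}
is $\sqrt{-g}$ in normal coordinates at $P$, the inverse van Vleck determinant~\cite{Visser}. It is a smooth function on $T_PM$ near the origin.

Let $b$ be any smooth function on $T_PM$ of the form $b(v)=1+b_2R_{vv}+O(v^3)$. We cut each generator at $\lambda_*=l\,b(lk)$. The observer thus enters only through the normalisation of $k$. The choice $b=1$ gives the light-cone cuts of~\cite{Wang}. The area of the cut is
\begin{equation}
\label{area}
\mathcal A=4\pi l^2\langle\alpha(lk)\rangle,\qquad \alpha(v)=b(v)^2J\big(b(v)v\big)=1-\big(\tfrac16-2b_2\big)R_{vv}+O(v^3).
\end{equation}

The matter entropy that crosses the cone is a weighted null energy flux,
\begin{equation}
\label{flux}
\Delta\mathcal S_m=2\pi\oint\dd\Omega\int_0^{\lambda_*}\lambda_*W(\lambda/\lambda_*)\,T_{kk}\,\lambda^2J\,\dd\lambda=8\pi^2\nu\, l^4\langle T_{kk}(P)\rangle+O(l^5),
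\end{equation}
where $\nu=\int_0^1x^2W(x)\,\dd x$. The Clausius entropy of Baccetti and Visser~\cite{BV} has $W=1-x$ and $\nu=1/12$. The conformal Killing weight of a causal diamond~\cite{Jac15} is $W=x(1-x)$, with $\nu=1/20$.

For $\mathcal C=0$, the balance of $\mathcal A/4G$ against~\eqref{flux} gives the traceless Einstein equations with coupling $8\pi G$ precisely when
\begin{equation}
\label{norm}
\tfrac16-2b_2=\nu .
\end{equation}
We impose this condition, which plays the role of the fixed volume in~\cite{Jac15}. For instance, the rule $\int_0^{\lambda_*}J\lambda\,\dd\lambda=l^2/2$ gives $b_2=1/24$ and satisfies it for $\nu=1/12$. All higher terms of $b$ remain arbitrary.

We need two facts about polynomials on $T_PM$. The first is standard: a homogeneous polynomial of degree $m$ has a unique decomposition $Y_m+v^2Y_{m-2}+\dots$ into polynomials with $\Box Y_j=0$, that is, into symmetric traceless tensors. We call $Y_j(n)$ a term of \emph{spin} $j$. Terms of different spin are linearly independent as functions of $n$. Indeed, a relation among the even (or odd) spins can be made homogeneous with powers of $-v^2$, and uniqueness then applies.

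The second fact is that, for such a polynomial $Q=Y_m+v^2Y_{m-2}+\dots$,
\begin{equation}
\label{avg}
\langle Q(k)\rangle=\frac{2^m}{m+1}\,Y_m(n).
\end{equation}
To see this, note that $Q(k)=Y_m(k)$ because $k$ is null. The average of $Y_m$ over rotations about $n$ is a spherical, homogeneous polynomial solution of the wave equation. It is therefore a multiple of $[(t+r)^{m+1}-(t-r)^{m+1}]/2r$. Comparing its values at $(t,r)=(1,1)$ and $(1,0)$ gives~\eqref{avg}. Hence, \emph{for any smooth function $f$ on $T_PM$, the coefficient of $l^m$ in $\langle f(lk)\rangle$ has pure spin $m$.}

\subsection{Derivation from the entropy balance}

A balance with nothing on its right hand side is too strong for $\mathcal C\ne0$. The logarithm contains a term proportional to $\mathcal C\,l^2S_{nn}$, which would force $S_{\mu\nu}=0$. In~\cite{AL} such terms are absorbed into an $l$-dependent reference curvature. We instead allow two definite freedoms.

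The first is that the non-universal reference area may vary over the horizon in an observer-independent way, $\ln\mathcal A_0\to\ln\mathcal A_0+\langle\sigma(lk)\rangle$. The second is an observer-independent term proportional to the four-volume, which is also present in~\cite{Jac15,AL}. Our \emph{equilibrium hypothesis} is that there exist a smooth function $\sigma$ on $T_PM$ and a number $\Phi$, both independent of $n$ and $l$, such that
\begin{equation}
\label{balance}
\mathcal S(\mathcal A)-\mathcal S(4\pi l^2)+\Delta\mathcal S_m=\mathcal C\langle\sigma(lk)\rangle+\Phi\,l^4+O(l^5)
\end{equation}
for every $n$. As in~\cite{AL}, the balance is imposed order by order in $l$.

\begin{theorem}
\label{thm:der}
Let the metric and $T_{\mu\nu}$ be smooth and otherwise arbitrary, and let the cut obey~\eqref{norm} with $\nu\neq0$. Then~\eqref{balance} holds at $P$ if and only if~\eqref{eom} holds at $P$ with
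\begin{equation}
\label{D}
D=\frac{\nu\,\mathcal C}{3\pi}.
\end{equation}
\end{theorem}

\begin{proof}
Write $\langle\alpha(lk)\rangle=1+l^2A_2+l^3A_3+l^4A_4+O(l^5)$. By~\eqref{avg}, $A_m$ has spin $m$, and
\begin{equation}
A_2=-\tfrac43\nu S_{nn},\qquad \langle T_{kk}\rangle=\tfrac43T^\circ_{nn}.
\end{equation}
The logarithm contributes $\mathcal C\big(l^2A_2+l^3A_3+l^4A_4-\frac12l^4A_2^2\big)$. With $\epsilon=\nu\mathcal CG/3\pi$, the left hand side of~\eqref{balance} is therefore
\begin{equation}
\label{lhs}
\mathcal C\langle\alpha(lk)-1\rangle-\frac{4\pi\nu}{3G}\,l^4\Big[S_{nn}-\kappa T^\circ_{nn}+2\epsilon\,(S_{nn})^2\Big]+O(l^5).
\end{equation}
Next we decompose the square. We have $\Box(S_{vv})^2=8(S^2)_{vv}$, $\Box(v^2Y_2)=16Y_2$ and $\Box(v^2)^2=24v^2$. It follows that
\begin{equation}
\label{split}
(S_{vv})^2=Y_4(v)+\tfrac12v^2(S^2)^\circ_{vv}+\tfrac1{12}(v^2)^2\tr S^2
\end{equation}
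with $\Box Y_4=0$. Since $n^2=-1$, the square bracket in~\eqref{lhs} equals
\begin{equation}
\big[F(S)-\kappa T^\circ\big]_{nn}+2\epsilon\,Y_4(n)+\tfrac16\epsilon\tr S^2 .
\end{equation}
At order $l^4$, the terms involving $\alpha$ and $\sigma$ have spin four, and $\Phi$ has spin zero. The only term of spin two in~\eqref{balance} is thus $[F(S)-\kappa T^\circ]_{nn}$, and it must vanish. This is~\eqref{eom}.

Conversely, suppose that~\eqref{eom} holds. Equation~\eqref{avg} gives $\langle(S_{kk})^2\rangle=\frac{16}5Y_4(n)$, so~\eqref{balance} is satisfied by
\begin{equation*}
\sigma(v)=\alpha(v)-1-\tfrac5{18}\nu^2(S_{vv})^2,\qquad \Phi=-\tfrac2{27}\nu^2\mathcal C\tr S^2 .\qedhere
\end{equation*}
\end{proof}

\subsection{Comparison with earlier derivations}

No term of order $l^4$ was dropped. Squares of the Weyl tensor, second derivatives of the curvature and all dependence on the higher terms of $b$ sit in $A_4$, which has spin four. They cannot enter the field equations. Nor does a term $R\,S_{\mu\nu}$ arise. In vacuum, $A_4$ is proportional to the Bel--Robinson density for $b=1$, so we recover the conclusion of~\cite{ALvac} that this tensor does not modify the Lorentz invariant dynamics.

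Equation~\eqref{D} gives $D=\mathcal C/36\pi$ for the Clausius weight and $D=\mathcal C/60\pi$ for the conformal Killing weight. The ratio $5/3$ between the two results of~\cite{AL} is thereby identified as the ratio of the moments $\nu$. Our values are half of those in~\cite{AL}. The coefficient of $(S_{nn})^2$ is the same in both treatments, but~\cite{AL} in effect replaces $(S_{nn})^2$ by $-(S^2)^\circ_{nn}$, whereas its spin two part is $-\frac12(S^2)^\circ_{nn}$.

The edge of a geodesic ball is not defined generator by generator, and its area has shape ambiguities at this order~\cite{JSS}. The theorem makes no claim about such diamonds, which were used in~\cite{ALquad}.

\section{Conservation law and action}
\label{sec:action}

Equation~\eqref{eom} has nine components and must be supplemented by a law of motion for matter. That law has to be compatible with the Bianchi identity,
\begin{equation}
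\label{bianchi}
\nabla_\mu S^\mu{}_\nu=\tfrac14\nabla_\nu R .
\end{equation}
For $\epsilon=0$, conservation of $T$ turns~\eqref{bianchi} into the statement that the cosmological term is constant. From now on $\epsilon\ne0$, and the value~\eqref{D} plays no role.

\subsection{Failure of conservation in a single metric}

It was noticed in~\cite{AL} that time evolution may violate $\nabla_\mu T^{\mu\nu}=0$. The obstruction turns out to be severe already at linear order, however small $\epsilon$ is.

\begin{theorem}
\label{thm:nogo}
Impose~\eqref{eom} on the low curvature branch together with $\nabla_\mu T^{\mu\nu}=0$. Let the matter be a barotropic fluid with $c_s^2=\dd p/\dd\rho\geq0$, or a canonical scalar field with any potential. Consider linear scalar perturbations, with wavenumber $q>0$, of an expanding flat FLRW solution with $\rho+p>0$. Unless $c_s$ vanishes identically, the comoving density perturbation is zero for all $q$ with at most one exception. For dust it is zero for all $q$.
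\end{theorem}

\begin{proof}
In both cases $T_{\mu\nu}=hu_\mu u_\nu+pg_{\mu\nu}$ with $h=\rho+p$. Equation~\eqref{eom} gives
\begin{equation}
S_{\mu\nu}=s\big(u_\mu u_\nu+\tfrac14g_{\mu\nu}\big),\qquad s+\tfrac12\epsilon s^2=\kappa h,\qquad \beta\equiv\frac{\dd\ln s}{\dd\ln h}=\frac{1+\epsilon s/2}{1+\epsilon s}\ne1 .
\end{equation}
Conservation and the Bianchi identity then have the same form, $\nabla^\nu(Xu_\mu u_\nu)=\nabla_\mu Y$. The pair $(X,Y)$ is $(h,-p)$ for the former and $(s,\Pi)$ for the latter, where $\Pi=(R-s)/4$.

Use comoving coordinates with $u_\mu=-(1+\phi)\partial_\mu t$. Let $\theta=\nabla_\mu u^\mu$, $\vartheta=\delta\theta+3H\phi$ and $\Delta=\delta h/h$. In this gauge $\delta p=c_s^2\delta\rho$, with $c_s^2=1$ for the scalar field. The components orthogonal and parallel to $u$ give
\begin{equation}
\label{lin}
\delta Y=X\phi,\qquad \partial_t(\delta X+X\phi)+3H\delta X+X\vartheta=0 .
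\end{equation}
The first equation for $X=h$ yields $\phi=-c_s^2\Delta/(1+c_s^2)$. Divide the second equation by $X$ and subtract the cases $X=h$ and $X=s$. Using $\delta s=\beta s\Delta$, we obtain
\begin{equation}
\label{first}
\partial_t\big[(1-\beta)\Delta\big]=-\Big[3H+\frac{\dot h}{h}\Big(\beta+\frac1{1+c_s^2}\Big)\Big](1-\beta)\Delta .
\end{equation}
This equation, which is empty for $\epsilon=0$, is of first order and does not contain $q$. Hence $\Delta=\Delta_q\,y(t)$, with a nowhere vanishing function $y$ common to all modes. By~\eqref{lin}, $\phi$ and $\delta\theta$ are also $\Delta_q$ times functions independent of $q$.

Since $R_{uu}=s/2-\Pi$, the linearised Raychaudhuri equation reads
\begin{equation}
\label{ray}
\partial_t\delta\theta+2H\delta\theta-(3\dot H+s)\phi+\tfrac12\beta s\Delta+\frac{q^2}{a^2}\phi=0 .
\end{equation}
Only the last term depends on $q$ once $\Delta_q$ is factored out. If $c_s\not\equiv0$, the equation can hold with $\Delta_q\neq0$ for at most one $q$.

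For dust, $\phi=0$ and $\delta\theta=-\dot\Delta$, and~\eqref{first} gives $y=1/[s(1-\beta)]=2(1+\epsilon s)/(\epsilon s^2)$. Let a prime denote $\dd/\dd\ln a$, so that $s'=-3\beta s$. Using $\dot H=-s/2$, equation~\eqref{ray} with $\Delta_q\ne0$ becomes
\begin{equation}
H^2(y''+2y')=\tfrac12s\,(y'+\beta y).
\end{equation}
Here $y$, $y'$ and $y''$ are rational functions of $s$. The combination $y''+2y'$ is not identically zero, since it behaves as $48y$ for $s\to0$. Thus $H^2$ is a rational function of $s$. But the background obeys
\begin{equation}
\frac{\dd H^2}{\dd s}=\frac{1+\epsilon s}{3(1+\epsilon s/2)},
\end{equation}
which has a non-zero residue at $s=-2/\epsilon$ and so has no rational primitive. Therefore $\Delta_q=0$.
\end{proof}

The scalar mode equations of~\cite{dCG,dCGK} are consequences of the system considered here. The theorem shows that their generic solutions do not satisfy all of its equations. If~\eqref{eom} is to describe an inhomogeneous universe, the law of motion for matter must also be corrected.

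\subsection{Derivation from an action}

Let all matter couple minimally to a second Lorentzian metric $\tilde g$, through any diffeomorphism invariant action $I_m[\tilde g,\psi]$. Its energy-momentum tensor is defined by $\delta I_m=\frac12\int\sqrt{-\tilde g}\,\tilde T^{\mu\nu}\delta\tilde g_{\mu\nu}$, and its indices are moved with $\tilde g$. The matter equations imply $\tilde\nabla_\mu\tilde T^{\mu\nu}=0$.

Fix a sign $\varsigma=\pm1$. With $\Omega^\mu{}_\nu=g^{\mu\rho}\tilde g_{\rho\nu}$, define the matrices $z$ and $\tau$ and the scalar $K$ by
\begin{equation}
\label{defs}
z^\varsigma=\sqrt{\det\Omega}\;\Omega^{-1},\qquad z=1-\epsilon\bar\tau,\qquad K=\tr z-\ln\det z-4 .
\end{equation}
Thus $z^\varsigma$ is the ratio of the densities $\sqrt{-\tilde g}\,\tilde g^{\mu\nu}$ and $\sqrt{-g}\,g^{\mu\nu}$. The action is
\begin{equation}
\label{action}
\boxed{\;I=\frac1{2\kappa}\int\dd^4x\,\Big[\sqrt{-g}\,\Big(R-2\Lambda-\frac{\varsigma}{\epsilon}K\Big)+2\Lambda\,\partial_\mu\mathcal V^\mu\Big]+I_m[\tilde g,\psi].\;}
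\end{equation}
The fields $g$, $\tilde g$, $\psi$, the scalar $\Lambda$ and the vector density $\mathcal V^\mu$ are varied independently. The last two are the Henneaux--Teitelboim variables of unimodular gravity~\cite{HT}. We identify the source in~\eqref{eom} as
\begin{equation}
\label{ident}
(-g)\,T^{\mu\nu}=(-\tilde g)\,\tilde T^{\mu\nu}\quad(\varsigma=+1),\qquad\qquad T_{\mu\nu}=\tilde T_{\mu\nu}\quad(\varsigma=-1).
\end{equation}

\begin{theorem}
\label{thm:action}
Every stationary point of~\eqref{action} satisfies equation~\eqref{eom} exactly, together with the matter equations on $\tilde g$ and the algebraic relation
\begin{equation}
\label{const}
\kappa T=z\tau .
\end{equation}
For small $\epsilon\kappa T$ this relation determines $\tilde g$, close to $g$, in terms of $g$ and $T$. Conversely, every solution of these three sets of equations, on the low curvature branch and with $\tilde g$ close to $g$, is locally a stationary point of~\eqref{action} for some constant $\Lambda$.
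\end{theorem}

\begin{proof}
We have $\delta K=\tr[(z-1)z^{-1}\delta z]$. Inside a trace with a function of $\Omega$, the first relation in~\eqref{defs} allows us to replace $z^{-1}\delta z$ by $-\varsigma\,\overline{\Omega^{-1}\delta\Omega}$. Since $\overline{1-z}=\epsilon\tau$,
\begin{equation}
\label{dK}
\delta K=\varsigma\epsilon\tr\big(\tau\,\Omega^{-1}\delta\Omega\big).
\end{equation}
Varying $\tilde g$, for which $\Omega^{-1}\delta\Omega=\tilde g^{-1}\delta\tilde g$, gives
\begin{equation}
\label{E1}
\tau=\kappa\sqrt{\det\Omega}\;\tilde T,
\end{equation}
where $\tilde T=(\tilde T^\mu{}_\nu)$. Varying $g$, for which $\delta\Omega=-g^{-1}\delta g\,\Omega$, gives
\begin{equation}
\label{E2}
G^\mu{}_\nu+\Lambda\,\delta^\mu_\nu=\tau^\mu{}_\nu-\frac{\varsigma K}{2\epsilon}\,\delta^\mu_\nu .
\end{equation}
Varying $\mathcal V^\mu$ makes $\Lambda$ constant. Varying $\Lambda$ gives $\partial_\mu\mathcal V^\mu=\sqrt{-g}$, which can always be solved locally.

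In matrix form,~\eqref{ident} says that $T=\det\Omega\;\tilde T\Omega^{-1}$ for $\varsigma=+1$ and $T=\Omega\tilde T$ for $\varsigma=-1$. In both cases~\eqref{E1} is equivalent to~\eqref{const}.

Now put $\mu=\frac14\tr\tau$, so that $\tau=\tau^\circ+\mu$ and $\bar\tau=\tau^\circ-\mu$. Then
\begin{equation}
\label{key}
z\tau=(1-\epsilon\tau^\circ+\epsilon\mu)(\tau^\circ+\mu)=\tau^\circ-\epsilon(\tau^\circ)^2+\mu+\epsilon\mu^2 .
\end{equation}
The terms in $\mu\tau^\circ$ cancel, so that $\kappa T^\circ=F(\tau^\circ)$. The traceless part of~\eqref{E2} is $S=\tau^\circ$. Hence $F(S)=\kappa T^\circ$, which is~\eqref{eom}. Moreover, $z\tau=\tau+O(\tau^2)$, so~\eqref{const} can be solved analytically for $\tau$, and thus for $\tilde g$, near $T=0$.

For the converse,~\eqref{const} and~\eqref{key} give $F(\tau^\circ)=\kappa T^\circ=F(S)$. On the low curvature branch this implies $S=\tau^\circ$. Therefore~\eqref{E2} holds with some function $\Lambda(x)$, and it remains to show that this function is constant. We use the general formula
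\begin{equation*}
\sqrt{-\tilde g}\,\tilde\nabla_\mu\tilde T^\mu{}_\nu=\partial_\mu\big(\sqrt{-\tilde g}\,\tilde T^\mu{}_\nu\big)-\tfrac12\sqrt{-\tilde g}\,\tilde T^{\lambda\rho}\partial_\nu\tilde g_{\lambda\rho}.
\end{equation*}
Evaluating it in normal coordinates of $g$ and inserting~\eqref{E1}, we find
\begin{equation}
\label{div}
\kappa\sqrt{\det\Omega}\;\tilde\nabla_\mu\tilde T^\mu{}_\nu=\nabla_\mu\tau^\mu{}_\nu-\tfrac12\tr\big(\tau\,\Omega^{-1}\nabla_\nu\Omega\big).
\end{equation}
By~\eqref{dK}, the right hand side is the divergence of the right hand side of~\eqref{E2}. The Bianchi identity then shows that it equals $\nabla_\nu\Lambda$. The matter equations make it vanish.
\end{proof}

The last step shows that conservation on $\tilde g$ is equivalent to $\nabla_\nu\Lambda=0$. The system therefore closes in the same way as unimodular gravity, with no further integrability condition.

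\subsection{Uniqueness of the matter coupling}

We now show that the ingredients of~\eqref{action} are not a matter of choice. By a \emph{coupling} we mean the following two pieces of data.
\begin{itemize}
\item A matter metric $\tilde g=g\,\Omega(T)$, where $\Omega$ is a Lorentz covariant analytic function near $T=0$ with $\Omega(0)=1$.
\item An identification of $T$ with $\tilde T$, obtained by equating their lower, mixed or upper components as densities of some weight. Explicitly,
\begin{equation}
T=(\det\Omega)^w\,\Omega^j\,\tilde T,\qquad j\in\{1,0,-1\},\quad w\in\mathbb R .
\end{equation}
\end{itemize}
We call the coupling \emph{consistent} if there is an analytic scalar $\Psi(T)$ such that
\begin{equation}
\nabla_\mu\Sigma(T)^\mu{}_\nu=\nabla_\nu\Psi
\end{equation}
for all small $T$ and all values of $\nabla T$ allowed by $\tilde\nabla_\mu\tilde T^\mu{}_\nu=0$. In that case~\eqref{bianchi} says only that $R/4-\Psi$ is constant. The definition does not assume an action, and the class contains the single metric choice $\Omega=1$.

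\begin{theorem}
\label{thm:unique}
There are exactly two consistent couplings. They are those given by~\eqref{defs}, \eqref{ident} and~\eqref{const} with $\varsigma=\pm1$.
\end{theorem}

\begin{proof}
These two are consistent by~\eqref{div}, with $\Psi=\varsigma K/2\epsilon-\frac14\tr\tau$. Consider now any consistent coupling. If $T$ is diagonal in an orthonormal frame, covariance under rotations by $\pi$ about the axes makes $\Omega$ diagonal too. Diagonalisable matrices contain an open set, so $\Omega$ commutes with $T$ everywhere by analyticity. In this proof we define $\tau$ by~\eqref{E1}. Then
\begin{equation}
\kappa T=Z\tau,\qquad Z=(\det\Omega)^{w-1/2}\,\Omega^j ,
\end{equation}
and $\tau$ is an analytic coordinate on the space of symmetric matrices near zero. On this space define the one-form $\omega=\tr(\tau\,\Omega^{-1}\dd\Omega)$.

\emph{Step 1: $\Sigma=\tau^\circ$ and $\omega$ is closed.} Put $E=\Sigma-\Psi$. At fixed $\tau$, both $\nabla_\mu E^\mu{}_\nu$ and the right hand side of~\eqref{div} are linear in $\nabla\tau$. The former vanishes whenever the latter does, so it equals the latter times a matrix $M(\tau)$. Choosing $\nabla_\mu\tau=\xi_\mu X$ with arbitrary $\xi$ gives
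\begin{equation}
\dd E(X)=X'M,\qquad X'=X-\tfrac12\omega(X).
\end{equation}
For small $\tau$, the matrix $X'$ runs over all symmetric matrices, and $\dd E(X)$ is symmetric. Taking $X'=1$ shows that $M$ is symmetric and analytic. It then commutes with every $X'$, so it is a scalar $m$.

The traceless part now reads $\dd\Sigma=m\,\dd\tau^\circ$. Hence $\dd m\wedge\dd\tau^\circ=0$ for each of the nine independent components of $\tau^\circ$, and $m$ is constant. Its value at $\tau=0$ is one, so $\Sigma=\tau^\circ$. The trace part becomes $\omega=\dd(2\Psi+\frac12\tr\tau)$.

\emph{Step 2: the form of $Z$.} Let $z=1-\epsilon\bar\tau$. The field equations and~\eqref{key} give $(Z\tau)^\circ=F(\tau^\circ)=(z\tau)^\circ$. Restrict to diagonal $\tau$, with eigenvalues $\tau_i$ and elementary symmetric polynomials $e_1,\dots,e_4$. The analytic function $(Z_i-z_i)\tau_i$ does not depend on $i$. It therefore vanishes on all four hyperplanes $\tau_i=0$, and
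\begin{equation}
\label{Zi}
Z_i=z_i+f\,e_4/\tau_i
\end{equation}
for some analytic $f$. In particular, $Z=z+O(\tau^3)$.

At first order $z$ is not a multiple of the identity, so $j\ne0$. Also,
\begin{equation}
\label{lndet}
(j+4w-2)\ln\det\Omega=\ln\det Z=\epsilon e_1-\tfrac12\epsilon^2\tr\tau^2+O(\tau^3),
\end{equation}
so $j+4w-2\ne0$. Setting $\gamma=(w-\frac12)/(j+4w-2)$, we get $j\ln\Omega=\ln Z-\gamma\tr\ln Z$.

\emph{Step 3: the closure condition.} With $K=\tr z-\ln\det z-4$, the last relation gives
\begin{equation}
j\,\omega=-\frac{\dd K}{\epsilon}+\sum_i\bar\tau_i\,\dd\ln\frac{Z_i}{z_i}+\Big(\frac12-\gamma\Big)e_1\,\dd\ln\det Z .
\end{equation}
By~\eqref{Zi} and~\eqref{lndet}, the part of $j\,\dd\omega$ with coefficients linear in $\tau$ is
\begin{equation*}
-\tfrac12\epsilon^2\big(\tfrac12-\gamma\big)\,\dd e_1\wedge\dd\tr\tau^2 .
\end{equation*}
It must vanish, so $\gamma=\frac12$, that is, $w=(1-j)/2$. The two possibilities $(j,w)=(-1,1)$ and $(1,0)$ are precisely~\eqref{ident}, with $\varsigma=-j$.

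The remaining condition is that $\sum_i\ln(Z_i/z_i)\,\dd\bar\tau_i$ be closed. Suppose $f\neq0$, and let $f_0$ be its lowest homogeneous part. The lowest part of this one-form is $f_0\,\eta$, where $\eta=\dd e_4-\frac12e_3\,\dd e_1$. If $f_0\eta$ is closed, then $f_0\,\eta\wedge\dd\eta=0$. But $\eta\wedge\dd\eta=-\frac12\,\dd e_4\wedge\dd e_3\wedge\dd e_1$ is non-zero on a dense set, which is a contradiction.

Thus $Z=z$ on diagonal matrices, and everywhere by covariance and analyticity. This is~\eqref{defs} together with~\eqref{const}.
\end{proof}

\section{Interpretation of the completed dynamics}
\label{sec:int}

To first order in $\epsilon$, equations~\eqref{defs}, \eqref{const} and~\eqref{div} give
\begin{equation}
\label{firstorder}
\tilde g_{\mu\nu}=g_{\mu\nu}+\varsigma\epsilon\kappa\,T_{\mu\nu},\qquad \nabla_\mu T^\mu{}_\nu=-\epsilon\kappa\,\nabla_\mu\Big[(\bar TT)^\mu{}_\nu-\frac\varsigma4\tr (T^2)\,\delta^\mu_\nu\Big].
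\end{equation}
The correction to the conservation law is thus of the same order as the correction to the field equations. In vacuum $\tilde g=g$ exactly, and the solutions are the Einstein spaces.

The identifications~\eqref{ident} have a simple meaning in terms of the flux~\eqref{flux}. For $\varsigma=+1$, the two descriptions assign the same value to $T^{\mu\nu}\dd\Sigma_\mu\dd\Sigma_\nu$ for every hypersurface element, each using its own volume form. For $\varsigma=-1$, they assign the same value to $T_{\mu\nu}\dd x^\mu\dd x^\nu$ along every generator.

\subsection{Diffeomorphism invariance and the equivalence principle}

It was expected in~\cite{AL} that an action would have to break diffeomorphism invariance unless further fields were introduced. The action~\eqref{action} is invariant under all diffeomorphisms, and its additional fields do not propagate. The metric $\tilde g$ appears without derivatives in the gravitational part, and the pair $(\Lambda,\mathcal V^\mu)$ carries only a global degree of freedom~\cite{HT}.

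All matter species couple minimally to the same metric. Test particles therefore follow geodesics of $\tilde g$, and the Einstein equivalence principle holds with respect to it, without any separate assumption. Gravitational waves propagate on $g$. The two sets of light cones differ only inside matter.

\subsection{The initial value problem}

Consider a fluid on $\tilde g$ with a smooth barotropic equation of state $\tilde p(\tilde\rho)$, where $|\tilde p|\le\tilde\rho$ and $\tilde\rho+\tilde p>0$. Equation~\eqref{E1} gives $\tau=\kappa\chi\tilde T$, where $\chi=(\det z)^{\varsigma/2}$. For small $\epsilon\kappa\tilde\rho$, the implicit function theorem determines $\chi$, and hence $K$, as smooth functions of $\tilde\rho$.

The matrix $\Omega$ has the fluid velocity as an eigenvector and is isotropic in the rest frame. Thus~\eqref{E2} is the Einstein equation for $g$, sourced by a perfect fluid with
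\begin{equation}
\label{eff}
\rho_{\rm eff}=\chi\tilde\rho+\frac{\varsigma K}{2\epsilon\kappa},\qquad p_{\rm eff}=\chi\tilde p-\frac{\varsigma K}{2\epsilon\kappa}.
\end{equation}
By~\eqref{div}, the Euler equations of this fluid are equivalent to the original ones on $\tilde g$. The full system is therefore exactly a barotropic Einstein--Euler system, with
\begin{equation}
c_{\rm eff}^2=\frac{\dd p_{\rm eff}}{\dd\rho_{\rm eff}}=\frac{\dd\tilde p}{\dd\tilde\rho}+O(\epsilon\kappa\tilde\rho).
\end{equation}

The Einstein--Euler system is locally well posed when $\rho+p>0$ and $0<\dd p/\dd\rho<1$. Smooth data on a compact slice that satisfy the constraints have a smooth local development, unique up to diffeomorphisms~\cite{CB,FR}. Consequently, if $\dd\tilde p/\dd\tilde\rho$ stays in a compact subset of $(0,1)$, the completed dynamics is locally well posed for all such data with small enough $|\epsilon|\kappa\tilde\rho$. No symmetry is needed, and the constraints are the usual four.

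For radiation and $\varsigma=+1$ the admissible range can be given exactly. With $y=\epsilon\kappa\chi\tilde p$, the eigenvalues of $z$ are $1+3y$ and, three times, $1-y$. Then~\eqref{eff} gives
\begin{equation}
c_{\rm eff}^2=\frac{1-4y-3y^2}{3(1+4y-3y^2)},
\end{equation}
which lies in $(0,1)$ for $(4-\sqrt{19})/3<y<(\sqrt7-2)/3$.

Exactly pressureless dust is a borderline case, with $c_{\rm eff}^2=-\frac12\varsigma\epsilon\kappa\tilde\rho+O(\epsilon^2)$. For $\varsigma D>0$ it has a gradient instability, which is removed by a physical sound speed exceeding $|c_{\rm eff}|$.

\subsection{Application to cosmology}

For a flat FLRW universe filled with dust, put $x=\epsilon\kappa\chi\tilde\rho/2$. The eigenvalues of $z$ are $1+x$ and, three times, $1-x$. Hence $K=-2x-\ln(1+x)-3\ln(1-x)$. Let $a$ and $H$ refer to $g$, and let $\rho$ be the energy density of $T$. Equations~\eqref{E2} and~\eqref{const}, together with conservation on $\tilde g$, give
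\begin{equation}
\begin{aligned}
3H^2&=\Lambda+\frac1\epsilon\Big(2x+\frac{\varsigma K}2\Big),&\qquad \dot H&=-\frac x\epsilon,\\
\epsilon\kappa\rho&=2x(1+x),&\qquad a^3&\propto\frac1{|x|}\Big[\frac{(1-x)^3}{1+x}\Big]^{\varsigma/4}.
\end{aligned}
\end{equation}
It follows that $\rho a^3\propto1+(1-\varsigma)x+O(x^2)$. For $\varsigma=+1$, the usual dilution law therefore survives at first order, and
\begin{equation}
H^2=\frac\Lambda3+\frac{8\pi G\rho}3\Big(1-\frac{2\pi D\rho}{\rho_P}\Big)+O(D^2),\qquad \rho_P=G^{-2}.
\end{equation}
This is the modified Friedmann equation of~\cite{AL}. Requiring agreement with it singles out $\varsigma=+1$, which we adopt in the rest of this subsection. Since $\dot H<0$ exactly, the metric $g$ does not bounce. The same was found for the single metric equations in~\cite{dCG}.

Finally, consider a canonical inflaton $\varphi$ with potential $V$, and let $X=-\frac12g^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi>0$. By covariance, the solution of~\eqref{E1} near $z=1$ has one eigenvalue $z_0$ along the gradient of $\varphi$ and a triple eigenvalue $z_1$. The terms of~\eqref{action} that contain $z$ are $\sqrt{-g}$ times
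\begin{equation}
\mathcal L=z_0X-\sqrt{z_0z_1^3}\;V-\frac{z_0+3z_1-4-\ln(z_0z_1^3)}{2\epsilon\kappa}.
\end{equation}
Stationarity gives $z_0(1-2\epsilon\kappa X)=z_1=1-\epsilon\kappa\sqrt{z_0z_1^3}\,V$. Eliminating $z$, we obtain
\begin{equation}
\label{kess}
\epsilon\kappa\mathcal L=1-z_1+2\ln z_1-\tfrac12\ln(1-2\epsilon\kappa X),\qquad z_1=\frac{2}{1+\sqrt{1+4\epsilon\kappa V/\sqrt{1-2\epsilon\kappa X}}}.
\end{equation}
To first order, $\mathcal L=X-V+\epsilon\kappa(X^2-XV+V^2)$.

This is a k-inflation model, so the quadratic action for the comoving curvature perturbation $\mathcal R$ is that of Garriga and Mukhanov~\cite{GM},
\begin{equation}
I_2=\int\dd t\,\dd^3x\;\frac{a^3X\mathcal L_X}{c_s^2H^2}\Big[\dot{\mathcal R}^2-\frac{c_s^2}{a^2}(\partial_i\mathcal R)^2\Big].
\end{equation}
In our case,
\begin{equation}
\mathcal L_X=z_0>0,\qquad c_s^2=\frac{\mathcal L_X}{\mathcal L_X+2X\mathcal L_{XX}}=1-4\epsilon\kappa X+O(\epsilon^2).
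\end{equation}
For small $\epsilon\kappa X$ and $\epsilon\kappa V$, there is neither a ghost nor a gradient instability. Modes of all wavenumbers are present, in contrast with theorem~\ref{thm:nogo}, and the action fixes their normalisation. The sound speed differs from the value $c_s=1$ in the mode equation of~\cite{dCGK}. Tensor modes obey the equation of general relativity on the corrected background.

\section{Discussion}
\label{sec:disc}

We have turned the quantum phenomenological equations~\eqref{eom} into a closed Lagrangian theory. The equations follow from the logarithmically corrected entropy balance on light cones in any spacetime, with $D=\nu\mathcal C/3\pi$. They cannot be combined with conservation in the metric $g$ without losing essentially all scalar perturbations. They do follow exactly from the action~\eqref{action}, in which matter is conserved in an algebraically related metric. Among the couplings we considered, consistency leaves two, and the Friedmann equation of~\cite{AL} selects one of them.

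The results have the following limits. The balance~\eqref{balance} is a physical hypothesis, and theorem~\ref{thm:der} determines its content rather than its validity. Further terms in the entropy, such as inverse powers of the area or local curvature integrals, would modify the equations. The exactness in theorem~\ref{thm:action} is therefore a statement about~\eqref{eom} as written, and does not make it reliable at Planckian densities. Since the vacuum sector is that of general relativity, the action also does not reproduce a logarithm in the entropy of vacuum black holes. Theorem~\ref{thm:unique} does not cover couplings that involve derivatives of $T$ or that distinguish between matter species. We established well-posedness only for barotropic fluids. Lastly, $\tilde g$ is only as smooth as the matter distribution, so sharp stellar surfaces need the same care as in other theories with auxiliary fields~\cite{PSV}.

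The most immediate next step is to recompute the primordial spectra from~\eqref{kess}, where the background, the mode equation and the normalisation all come from one action. It would also be valuable to know whether the matter metric in~\eqref{firstorder} can be obtained directly from a microscopic calculation of horizon entropy.

\end{document}
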